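\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Rawlsian Assignments: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demeulemeester and Pereyra proved that every random assignment problem has exactly one Rawlsian assignment, and that the resulting rule is anonymous and sd-efficient. This note gives a short, self-contained proof. The induction that constructs the set of Rawlsian assignments also shows that this set is convex. Since it is finite, it is a single point. The usual separate argument for uniqueness, which compares two solutions with their average, is no longer needed. The same reasoning yields group lower invariance and covers two of Duddy's equality rules. The note also derives the bound on the maximum rank in large markets directly, with a smaller constant.

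\bigskip
\noindent JEL classification: C78, D63.
\end{abstract}

\section{Introduction}

This note concerns the assignment by lottery of indivisible objects to agents who rank the objects and cannot compensate one another with money. Motivated by housing cooperatives in Uruguay, \citet{DP} propose an egalitarian criterion for choosing the lottery. One first minimizes the largest probability that any agent has of receiving her last choice, then the second-largest such probability, and so on through all agents. One then does the same for the last two choices, for the last three, and so forth. An assignment that is optimal in this lexicographic sense is called Rawlsian.

Their main result is that a Rawlsian assignment exists and is \textbf{unique}, and that the rule selecting it is \textbf{anonymous} and \textbf{sd-efficient}. The delicate part is uniqueness. The established argument shows that the average of two different solutions is strictly better than they are. This requires finding the position in a sorted list at which the improvement occurs, although the two solutions and their average may sort the agents in three different ways, with ties in each.

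I show that this step can be dropped. Each quantity in the criterion is a convex function of the assignment \emph{once the earlier quantities are fixed}. Minimizing the quantities in turn therefore leaves a nonempty convex set. This set is also finite, because its members can differ only in how one fixed list of numbers is distributed among the agents. Hence it has one element. The proof uses only the fact that a continuous function attains its minimum on a nonempty compact set. It never compares two orderings of the agents and has no case distinctions.

Section~\ref{lit} discusses earlier proofs, and Sections~\ref{model} and~\ref{rawls} fix the notation. Section~\ref{results} proves the main result in full. Section~\ref{large} treats large markets, a separate matter on which the main proof does not depend, and Section~\ref{end} concludes. The Appendix contains the large-market proof and an extension to other rules.

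\section{Related Literature}\label{lit}

The model and the notion of sd-efficiency are those of \citet{BM}. The Rawlsian criterion and the statements of Propositions~\ref{unique}--\ref{gli} are due to \citet{DP}.

Their proof follows the pattern familiar from the nucleolus \citep{Sch,PS}. A nested sequence of compact sets gives existence, and a second argument, about the average of two solutions, gives uniqueness. In the second argument they locate the worst rank at which the solutions differ, and distinguish cases according to whether the largest probabilities at that rank belong to the same agent. \citet[Theorems~1 and~2]{ASS} give a complete proof of this kind for the leximin point of a compact convex set. They sort the coordinates by one solution, break ties by the other, and estimate the average before, at and after the first disagreement. Their theorem applies here after a change of variables.\footnote{In the notation of Section~\ref{rawls}, sorting all $n^2$ numbers $k+b_i^x(k)$ from largest to smallest gives $B^x$ plus a constant vector. So $x$ is Rawlsian exactly when it is leximin optimal for the negatives of these numbers.} Invoking it, however, would only move the second argument into a citation. The proof below keeps the nested sets and removes the second argument.

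The closest work in method is \citet{OS}. To compute lexicographic min-max solutions, they replace the $m$-th largest outcome by the sum of the $m$ largest outcomes, which is convex. I borrow this device. What is added here is the observation that, together with finiteness, it makes uniqueness a by-product of existence. I have not seen uniqueness derived in this way, although the observation is elementary enough that it may be folklore.

\citet{Duddy} proposes egalitarian rules that examine the same probabilities in a different order. Appendix~\ref{family} shows that the proof applies to two of them without change. Finally, the large-market proof adapts the classical count of minimal violations of Hall's condition in random bipartite graphs \citep{ER,FK}.

\section{Primitives and definitions}\label{model}

There is a set of agents $I=\{1,\dots,n\}$ and a set $O$ of $n$ objects. A problem is a profile $\succeq=(\succeq_i)_{i\in I}$ of strict preferences over $O$. Write $r_{io}$ for the rank that agent $i$ gives to object $o$, rank $1$ being the best.

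An \textbf{assignment} is a nonnegative matrix $x=(x_{io})$ whose rows and columns all sum to one. Its row $x_i$ is the lottery of agent $i$. The set $X$ of assignments is nonempty, compact and convex. A \textbf{rule} $\phi$ selects an assignment $\phi(\succeq)$ for each problem.

\begin{definition}
An assignment $y$ \textbf{stochastically dominates} $x$ if $y\ne x$ and
\[
\sum_{o:\,r_{io}\le k}y_{io}\ \ge\sum_{o:\,r_{io}\le k}x_{io}
\qquad\text{for all $i$ and $k$.}
\]
A rule is \textbf{sd-efficient} if it never selects a stochastically dominated assignment.
\end{definition}

\begin{definition}
For a permutation $\pi$ of $I$, put $\succeq^\pi=(\succeq_{\pi(i)})_{i\in I}$ and $x^\pi=(x_{\pi(i)})_{i\in I}$. A rule $\phi$ is \textbf{anonymous} if $\phi(\succeq^\pi)=\phi(\succeq)^\pi$ for all $\succeq$ and $\pi$.
\end{definition}

\section{Rawlsian assignments}\label{rawls}

Let
\[
b_i^x(k)=\sum_{o:\,r_{io}\ge k}x_{io}
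\]
be the probability that agent $i$ receives an object of rank $k$ or worse, so that $b_i^x(n+1)=0$. These numbers are linear in $x$, and they determine $x$:
\begin{equation}\label{diff}
x_{io}=b_i^x(r_{io})-b_i^x(r_{io}+1).
\end{equation}
For $k,m\in\{1,\dots,n\}$, let $B^x(k,m)$ be the $m$-th largest of $b_1^x(k),\dots,b_n^x(k)$, counted with repetitions. List these values starting from the worst rank:
\[
B^x=(B^x_1,\dots,B^x_{n^2})
=\big(B^x(n,1),\dots,B^x(n,n);\ \dots;\ B^x(1,1),\dots,B^x(1,n)\big).
\]

\begin{definition}
An assignment $y$ \textbf{R-dominates} $x$ if $B^y\neq B^x$ and $B^y$ is the smaller in the first entry where they differ. An assignment is \textbf{Rawlsian} if no assignment R-dominates it.
\end{definition}

\begin{example}\label{two}
Two agents have the same preferences, and agent $1$ receives the worse object with probability $t$. Then
\[
B^x=\big(\max\{t,1-t\},\ \min\{t,1-t\};\ 1,\ 1\big),
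\]
and the Rawlsian assignment has $t=\frac12$.
\end{example}

The second entry in this example is not convex in $x$. For each rank, however, the partial sums are convex:
\begin{equation}\label{sum}
B^x(k,1)+\dots+B^x(k,m)=\max_{T\subseteq I,\ |T|=m}\ \sum_{i\in T}b_i^x(k).
\end{equation}
Indeed, both sides are the sum of the $m$ largest of the numbers $b_i^x(k)$. The right side is a maximum of finitely many linear functions of $x$, so it is continuous and convex.

\section{Results}\label{results}

\subsection{Uniqueness, anonymity and efficiency}

\begin{proposition}\label{unique}
In every problem, exactly one assignment is Rawlsian.
\end{proposition}

\begin{proof}
Put $X_0=X$, and for $j=1,\dots,n^2$ let $X_j$ be the set of minimizers of $B^x_j$ over $x\in X_{j-1}$.

Each $X_j$ is nonempty, compact and convex. Suppose this holds for $X_{j-1}$, and write $B_j^x=B^x(k,m)$. The entries of $B^x$ before the $j$-th are constant on $X_{j-1}$, so on this set $B_j^x$ differs from~\eqref{sum} by a constant. It is therefore continuous and convex there, and its minimizers form a nonempty compact convex set.

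The members of $X_{n^2}$ share one vector $B$. They R-dominate every other assignment, the first difference being at the step where that assignment was discarded. Thus $X_{n^2}$ is the set of Rawlsian assignments. By~\eqref{diff}, every entry $x_{io}$ of a member of this set is a difference of two of the numbers $0,B_1,\dots,B_{n^2}$, so the set is finite. A nonempty finite convex set is a single point.
\end{proof}

The \textbf{Rawlsian rule} selects this assignment. The other two parts of the main result are now immediate.

\begin{proposition}\label{anon}
The Rawlsian rule is anonymous.
\end{proposition}

\begin{proof}
The map $x\mapsto x^\pi$ is a bijection of $X$. Since sorting ignores names, the vector $B^{x^\pi}$ at $\succeq^\pi$ equals the vector $B^x$ at $\succeq$. So the map sends the Rawlsian assignment of $\succeq$ to that of $\succeq^\pi$.
\end{proof}

\begin{proposition}\label{eff}
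The Rawlsian rule satisfies sd-efficiency.
\end{proposition}

\begin{proof}
Suppose $y$ stochastically dominates the Rawlsian assignment $x$. Rows sum to one, so $b_i^y(k)\le b_i^x(k)$ for all $i$ and $k$, and hence $B^y\le B^x$ in every entry. As $y$ does not R-dominate $x$, it follows that $B^y=B^x$. Then $y$ is a second Rawlsian assignment, contrary to Proposition~\ref{unique}.
\end{proof}

\subsection{Group lower invariance}

A rule is \textbf{group lower invariant} if, whenever agents merely reorder their top $k$ objects, no agent's probability of receiving any object that she ranks worse than $k$ changes. \citet{DP} establish this property by a further averaging argument. Here it is enough to stop the induction early.

\begin{proposition}\label{gli}
The Rawlsian rule is group lower invariant.
\end{proposition}

\begin{proof}
The reordering leaves the functions $x\mapsto b_i^x(\ell)$ with $\ell>k$ unchanged. So the convex set $X_{(n-k)n}$ is the same at both profiles, and it contains both Rawlsian assignments. On this set the first $(n-k)n$ entries of $B^x$ are constant. If $r_{io}>k$, then by~\eqref{diff} the coordinate $x_{io}$ takes finitely many values on the set, and by convexity it takes only one.
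\end{proof}

\section{Analysis for large markets}\label{large}

Let preferences be independent and uniformly distributed. Let $R_n$ be the worst rank that any agent receives with positive probability in the Rawlsian assignment. \citet{DP} give the asymptotic upper bound $\lfloor\ln n\rfloor+2.77026$ for $\mathbb E(R_n)$. They argue by comparison with a random graph with independent edges, and use the Erd\H{o}s--R\'enyi limit law for perfect matchings. Neither step is needed, and a union bound gives a smaller constant.

\begin{proposition}\label{bound}
As $n\to\infty$,
\[
\mathbb E(R_n)\le\lfloor\ln n\rfloor+1+\frac{e}{e-1}+o(1).
\]
In particular, $\mathbb E(R_n)\le\lfloor\ln n\rfloor+2.59$ for all sufficiently large $n$.
\end{proposition}

For $k>\ln n$, the main obstacle to giving every agent one of her top $k$ objects is an object that nobody ranks that highly. Such an object exists with probability at most $ne^{-k}$, and the bound comes from summing this geometric series. Appendix~\ref{largeproof} gives the proof.

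\section{Concluding Remarks}\label{end}

One induction gives both existence and uniqueness of the Rawlsian assignment, and anonymity, sd-efficiency and group lower invariance each follow in a few lines. The proof of Proposition~\ref{unique} works equally well when $X$ is replaced by any nonempty closed convex subset. A cooperative that imposes further feasible linear constraints, for instance that a family must live on the ground floor, therefore still has exactly one Rawlsian assignment among those it permits.

\begin{thebibliography}{99}

\bibitem[Abernethy et~al.(2024)]{ASS}
Abernethy, J., R.~E. Schapire, and U.~Syed (2024): ``Lexicographic Optimization: Algorithms and Stability,'' \emph{Proceedings of AISTATS}, PMLR 238. Theorem numbers refer to arXiv:2405.01387.

\bibitem[Bogomolnaia and Moulin(2001)]{BM}
Bogomolnaia, A., and H.~Moulin (2001): ``A New Solution to the Random Assignment Problem,'' \emph{Journal of Economic Theory}, 100, 295--328.

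\bibitem[Demeulemeester and Pereyra(2022)]{DP}
Demeulemeester, T., and J.~S. Pereyra (2022): ``Rawlsian Assignments,'' arXiv:2207.02930, revised version.

\bibitem[Duddy(2025)]{Duddy}
Duddy, C. (2025): ``Egalitarian Random Assignment,'' \emph{Economic Theory}, 80, 321--354.

\bibitem[Erd\H{o}s and R\'enyi(1964)]{ER}
Erd\H{o}s, P., and A.~R\'enyi (1964): ``On Random Matrices,'' \emph{Publications of the Mathematical Institute of the Hungarian Academy of Sciences}, 8, 455--461.

\bibitem[Frieze and Karo\'nski(2016)]{FK}
Frieze, A., and M.~Karo\'nski (2016): \emph{Introduction to Random Graphs}, Cambridge University Press, Chapter~6.

\bibitem[Hall(1935)]{Hall}
Hall, P. (1935): ``On Representatives of Subsets,'' \emph{Journal of the London Mathematical Society}, 10, 26--30.

\bibitem[Ogryczak and \'Sliwi\'nski(2006)]{OS}
Ogryczak, W., and T.~\'Sliwi\'nski (2006): ``On Direct Methods for Lexicographic Min-Max Optimization,'' in \emph{Computational Science and Its Applications -- ICCSA 2006}, Springer.

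\bibitem[Peleg and Sudh\"olter(2007)]{PS}
Peleg, B., and P.~Sudh\"olter (2007): \emph{Introduction to the Theory of Cooperative Games}, 2nd ed., Springer, Chapter~5.

\bibitem[Schmeidler(1969)]{Sch}
Schmeidler, D. (1969): ``The Nucleolus of a Characteristic Function Game,'' \emph{SIAM Journal on Applied Mathematics}, 17, 1163--1170.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{bound}}\label{largeproof}

\begin{proof}
Let $n\ge8$, and fix an integer $k$ with $\ln n<k<n$. Say that an agent \emph{lists} her top $k$ objects. If every agent can be matched to a distinct listed object, that matching has zeros in the first $(n-k)n$ entries of its vector $B^x$. So does the Rawlsian assignment, and then $R_n\le k$.

For $A\subseteq O$, let $N(A)$ be the set of agents who list some object of $A$. By the theorem of \citet{Hall}, such a matching exists unless $|N(A)|<|A|$ for some $A$. Take such a set $A$ that is minimal under inclusion, and let $a=|A|$. For every $o\in A$,
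\[
a-1\le|N(A\setminus\{o\})|\le|N(A)|\le a-1 .
\]
Hence $a-1$ agents each list at least two objects of $A$, and the other $n-a+1$ agents list none. Let $p_a$ be the probability that some set of size $a$ has this property, so that $\mathbb P(R_n>k)\le\sum_{a=1}^n p_a$.

A given agent lists no object of a given $A$ with probability $\binom{n-a}{k}/\binom nk\le(1-a/n)^k$. She lists at least two with probability at most $\binom a2\frac{k(k-1)}{n(n-1)}\le(ak/n)^2$. By independence,
\begin{equation}\label{union}
p_a\le\binom na\binom n{a-1}\,\min\Big\{1,\frac{ak}{n}\Big\}^{2a-2}\Big(1-\frac an\Big)^{k(n-a+1)} .
\end{equation}
This gives $p_1\le ne^{-k}$ and $p_n=0$.

Suppose $2\le a\le n/2$. Since $\binom n{a-1}\le\frac{2a}{n}\binom na$ and $\binom na\le(en/a)^a$, the product of the first three factors in~\eqref{union} is at most $n(ek)^{2a}$. The last factor is at most $e^{-ka(1-a/n)}$. Moreover $a(1-a/n)\ge1+a/4$, because the left side is concave in $a$ and the inequality holds at $a=2$ and at $a=n/2$. Therefore
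\[
p_a\le ne^{-k}\big(e^2k^2e^{-k/4}\big)^a .
\]

Suppose $n/2<a<n$, and put $s=n-a$, so that $1\le s<n/2$. Both binomial coefficients in~\eqref{union} are at most $(en/s)^{s+1}$. As $k\ge2$,
\[
p_a\le\big(e^2(s/n)^{k-2}\big)^{s+1}\le\big(4e^2\,2^{-k}\big)^{s+1}.
\]

The ratios of both geometric series tend to zero as $n\to\infty$, uniformly in $k>\ln n$. The first series therefore sums to $o(ne^{-k})$, and the second to $O(4^{-k})=o(ne^{-k})$. Thus $\mathbb P(R_n>k)\le(1+o(1))\,ne^{-k}$, uniformly in these $k$. With $L=\lfloor\ln n\rfloor$ one has $ne^{-(L+1)}<1$, and so
\[
\mathbb E(R_n)=\sum_{k=0}^{n-1}\mathbb P(R_n>k)
\le L+1+(1+o(1))\sum_{k\ge L+1}ne^{-k}
\le L+1+\frac e{e-1}+o(1).\qedhere
\]
\end{proof}

\subsection{A wider family of rules}\label{family}

Call an ordering of the pairs $(k,m)\in\{1,\dots,n\}^2$ \textbf{admissible} if $(k,m-1)$ precedes $(k,m)$ whenever $m\ge2$.

\begin{proposition}
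List the numbers $B^x(k,m)$ in a fixed admissible order. In every problem, exactly one assignment minimizes this list lexicographically, and the rule selecting it is anonymous and sd-efficient.
\end{proposition}

\begin{proof}
The proofs of Propositions~\ref{unique}--\ref{eff} use the order of the entries only once, to know that the first $m-1$ terms on the left of~\eqref{sum} are already fixed when $B^x(k,m)$ is minimized. This is admissibility.
\end{proof}

Taking the ranks $k$ in any order, with $m=1,\dots,n$ for each, gives the $\sigma$-minimal rules of \citet{DP}. Taking $m=1,\dots,n$ in turn, with $k$ increasing for each, gives the positive equality rule of \citet{Duddy}. With $k$ decreasing, it gives his prudent equality rule. Admissibility cannot be omitted: if the pair $(2,2)$ is put first in Example~\ref{two}, both deterministic assignments are optimal.

\end{document}
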